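# A Third Phase in the Random Fragmentation Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** An object of size $x$ is cut at random, and so are its pieces, until every piece is smaller than an atomic size. The number of cuts is known to have a Gaussian phase, with variance of order $x$, and an anomalous phase, with variance of order $x^{2\theta}$, $1/2<\theta<1$. We prove that a third phase occurs when each cut is chosen from finitely many rules with incommensurable ratios. For almost every choice of $K\ge2$ rules with $m$ pieces each, the locally averaged variance is $x^2/(\ln x)^{Km+o(1)}$, whatever the value of $m$. We also find the asymptotic distribution throughout this phase, with no Diophantine hypothesis. Outside a set of $x$ of logarithmic density zero, the standardized count is close to an explicit series of Quicksort type, whose tails are doubly exponential. We apply the results to random equal splitting and to cuboid splitting on a grid.

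---

Recursive fragmentation with a cut-off describes search trees, interval splitting and branching populations. Dean and Majumdar [1] found a phase transition in the number $n(x)$ of splitting events, which explains the phase change of $m$-ary search trees [2]. Let $\theta$ be the largest real part of a root $\lambda\ne1$ of the characteristic equation $m\langle r^\lambda\rangle=1$, where $r$ is the fraction given to one of the $m$ daughters. The fluctuations are Gaussian for $\theta<1/2$, and they are non-Gaussian and of order $x^\theta$ for $\theta>1/2$. Janson and Neininger [3] proved this when the fractions have densities, and Janson [4] treated lattice branching processes. Iksanov, Kolesko and Meiners [5] obtained a theorem for general branching processes, recently extended to several types [6].

In the nonlattice case, all these results need the roots to the right of $\mathrm{Re}\,\lambda=1/2$ to be finite in number. This excludes some of the simplest models, such as cutting each piece into halves or into thirds on the toss of a coin. There, infinitely many roots approach the line $\mathrm{Re}\,\lambda=1$, and none of them dominates. Such roots are known to govern the errors in deterministic counts and mean values for self-similar flows, tries and Kakutani partitions [7–9]. To our knowledge, the random fluctuations they produce have not been determined.

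In this Letter we determine them for splitting laws that take finitely many values. The phase diagram of the variance $\nu(x)$ acquires a third line:
$$
\nu(x)\approx\begin{cases}x,&\theta<1/2,\\ x^{2\theta},&1/2<\theta<1,\\ x^2/(\ln x)^{Km},&\theta=1\quad(K\text{ typical rules with }m\text{ pieces}).\end{cases}\tag{1}
$$
The last line holds after a local average in $x$, up to a factor $(\ln x)^{o(1)}$. It applies even to binary splitting, so these laws show no transition in $m$. The full distribution in this phase is given by Theorem 2.

We now define the model. There are $K$ rules. Rule $j$ has probability $p_j>0$ and cuts a piece into $m_j\ge2$ parts, with fractions $r_{ji}\in(0,1)$ that sum to $1$. Every piece of size at least $1$ is cut by an independently chosen rule. Let $\mu(x)$ and $\nu(x)$ be the mean and variance of the total number $n(x)$ of cuts. Put
$$
\phi_j(s)=\sum_i r_{ji}^s,\qquad \phi=\sum_jp_j\phi_j,\qquad \psi(s)=\sum_jp_j|\phi_j(s)-\phi(s)|^2,\qquad \alpha=-\phi'(1)>0 .
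$$
A *root* is a solution of $\phi(\lambda)=1$. Every root has $\mathrm{Re}\,\lambda\le1$. From now on, $\theta$ is the supremum of $\mathrm{Re}\,\lambda$ over the roots with $\psi(\lambda)>0$.

The numbers $a_{ji}=-\ln r_{ji}$ generate an additive group $\Gamma$ of rank $d+1$. We assume $d\ge1$, which is the nonlattice case. Choose a basis $b=(b_0,\dots,b_d)$ of $\Gamma$ with $b_0>0$, and write $a=[a]\cdot b$ with $[a]\in\mathbb Z^{d+1}$. The *entropy vector* of rule $j$ is
$$g_j=\sum_ir_{ji}[a_{ji}]\in\mathbb R^{d+1}.$$
Let $\omega=(b_1,\dots,b_d)/b_0$, and let $\delta_k$ be $k\omega$ minus a nearest point of $\mathbb Z^d$. The Diophantine exponent
$$\tau=\sup\{w:\ |\delta_k|\le k^{-w}\text{ for infinitely many }k\ge1\}\in[1/d,\infty]$$
does not depend on the basis. For any fixed $L>0$, define the local average
$$\bar\nu(X)=\frac{X^2}{L}\int_X^{e^LX}\frac{\nu(x)}{x^2}\,\frac{dx}{x}.$$

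**Theorem 1.** *If the $g_j$ are not all parallel, then $\theta=1$. Whenever $\theta=1$, the following hold.*

*(a) As $X\to\infty$,*
$$
\bar\nu(X)\sim\frac1{\alpha^2(1-\phi(2))}\sum_{\phi(\lambda)=1,\ \mathrm{Re}\,\lambda>1/2}\frac{\psi(\lambda)}{|\lambda|^2}\,X^{2\,\mathrm{Re}\,\lambda}.\tag{2}
$$

*(b) As $x\to\infty$, $\nu(x)\le x^2(\ln x)^{-1-1/\tau+o(1)}$. If the $g_j$ span $\mathbb R^{d+1}$, this exponent is exact:*
$$\limsup_{x\to\infty}\frac{\ln(\nu(x)/x^2)}{\ln\ln x}=-1-\frac1\tau .$$

*(c) If the $g_j$ are not all parallel and $\tau=1/d$, then $\bar\nu(X)=X^2(\ln X)^{-d-1+o(1)}$. If moreover $\inf_{k\ge1}k^{1/d}|\delta_k|>0$, then $\bar\nu(X)\asymp X^2(\ln X)^{-d-1}$.*

To describe the distribution, continue the fragmentation forever. Let $V_u=e^{-S_u}$ be the size of piece $u$ relative to the initial object, and let $J(u)$ be the rule applied to it. Write $\|\cdot\|$ for the $L^2$ norm of a random variable. For $f\in\mathbb R^K$ with $\sum_jp_jf_j=0$, set
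$$
Z[f]=\sum_uV_uf_{J(u)},\qquad\text{so that}\qquad \|Z[f]\|^2=\frac{\sum_jp_jf_j^2}{1-\phi(2)}.\tag{3}
$$
Call $f$ a *unit* vector if $\|Z[f]\|=1$. Series of this type arise as limits for Quicksort and for path lengths of trees [10,11].

**Theorem 2.** *Let $\theta=1$. There are a set $\mathcal X$ of logarithmic density one and deterministic unit vectors $f(x)$ such that, as $x\to\infty$ in $\mathcal X$, $\nu(x)=x^{2-o(1)}$ and*
$$
\left\|\frac{n(x)-\mu(x)}{\sqrt{\nu(x)}}-Z[f(x)]\right\|\to0.\tag{4}
$$
*The vector $f(x)$ is a positive multiple of the vector $h(\ln x)$ in Eq. (5). There are $c,C>0$ such that, for every unit $f$ and all large $z$,*
$$\exp(-e^{Cz})\le\Pr(\pm Z[f]>z)\le\exp(-e^{cz}).$$

Logarithmic density one means that $\{t:e^t\in\mathcal X\}$ has density one in $[0,\infty)$. The variables $Z[f]$ with $f$ a unit vector form a compact set that contains no Gaussian. Hence no sequence in $\mathcal X$ gives a Gaussian limit. For $K=2$ there are only two unit vectors, so the limit is a single random variable up to sign.

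Throughout the proofs, $c$ and $C$ denote positive constants that may change from line to line. Put $t=\ln x$, $Y(t)=e^{-t}(n(e^t)-\mu(e^t))$ and
$$
h_j(t)=e^{-t}\Big[\sum_i\mu(r_{ji}e^t)-\sum_{j'}p_{j'}\sum_i\mu(r_{j'i}e^t)\Big].\tag{5}
$$
The final fragments have sizes bounded below, so $n(x)\le Cx$, and $Y$ and $h_j$ are bounded. For $x\ge1$ the mean satisfies $\mu(x)=1+\sum_{j,i}p_j\mu(r_{ji}x)$. Telescoping this over the pieces gives the usual martingale decomposition (compare [5]),
$$
Y(t)=\sum_uV_u\,h_{J(u)}(t-S_u).\tag{6}
$$
Its terms are orthogonal, because $\sum_jp_jh_j=0$. The sum of $V_u^s$ over generation $l$ has mean $\phi(s)^l$.

For $\mathrm{Re}\,s>0$, the Laplace transform of $e^{-t}\mu(e^t)$ is $1/[(1+s)(1-\phi(1+s))]$. By Eq. (6), that of $Y$ is the same function multiplied by $W(1+s)$, where
$$
W(\lambda)=\sum_uV_u^\lambda\big(\phi_{J(u)}(\lambda)-\phi(\lambda)\big),\qquad \|W(\lambda)\|^2=\frac{\psi(\lambda)}{1-\phi(2\,\mathrm{Re}\,\lambda)}.\tag{7}
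$$
In particular $W$ is a bounded analytic $L^2$-valued function on $\mathrm{Re}\,\lambda>2/3$.

**The roots:** We locate the roots by Diophantine approximation, as in [7,8]. Let $q(a)$ be the sum of $p_jr_{ji}$ over the pairs with $a_{ji}=a$. This is a probability distribution, and $\phi(1+s)=\sum_aq(a)e^{-sa}$. On $\mathbb C^{d+1}$ define
$$P_j(\zeta)=\sum_ir_{ji}e^{-[a_{ji}]\cdot\zeta},\qquad P=\sum_jp_jP_j .$$
These functions have period lattice containing $2\pi\mathrm i\,\mathbb Z^{d+1}$, and $P_j(sb)=\phi_j(1+s)$.

Since $\alpha\neq0$, the implicit function theorem gives, for small $\delta\in\mathbb R^d$, a unique small analytic $\sigma(\delta)$ such that
$$\zeta(\delta)=\sigma(\delta)b+2\pi\mathrm i\,(0,\delta)\quad\text{solves}\quad P(\zeta)=1 .$$
Let $g=\sum_jp_jg_j$, so that $g\cdot b=\alpha$. Expanding $P$ to second order gives $\zeta(\delta)=\mathrm i\,\xi(\delta)+O(|\delta|^2)$ and
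$$
\varepsilon(\delta):=-\mathrm{Re}\,\sigma(\delta)=\frac1{2\alpha}\sum_aq(a)\big([a]\cdot\xi(\delta)\big)^2+O(|\delta|^3).
$$
Here $\xi(\delta)=2\pi[(0,\delta)-\alpha^{-1}(g\cdot(0,\delta))\,b]$ is a linear bijection from $\mathbb R^d$ onto $g^\perp$. The vectors $[a]$ span $\mathbb R^{d+1}$. Hence, on a small ball $|\delta|<\rho$, the function $\varepsilon$ is strictly convex and $\varepsilon(\delta)\asymp|\delta|^2$.

All sums over $k$ below run over the integers with $|\delta_k|<\rho$. For these put
$$s_k=2\pi\mathrm ik/b_0+\sigma(\delta_k),\qquad\lambda_k=1+s_k,\qquad\zeta_k=\zeta(\delta_k),\qquad\varepsilon_k=\varepsilon(\delta_k).$$
Then $s_kb\equiv\zeta_k$ modulo $2\pi\mathrm i\,\mathbb Z^{d+1}$, so $\lambda_k$ is a root. It is simple, since $\phi'(\lambda_k)=-\alpha+O(|\delta_k|)$. Also $s_{-k}=\overline{s_k}$, and for small $\rho$ the $s_k$ are uniformly separated.

Conversely, let $1+s$ be a root with $s=-\varepsilon+\mathrm iy$ and $\varepsilon$ small. Then
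$$\sum_aq(a)e^{\varepsilon a}(1-\cos ya)=\phi(1-\varepsilon)-1=O(\varepsilon).$$
So every $ya$, and hence every $yb_l$, is within $O(\sqrt\varepsilon)$ of $2\pi\mathbb Z$. If $k$ is the integer nearest to $yb_0/2\pi$, both $\delta_k$ and $s-2\pi\mathrm ik/b_0$ are $O(\sqrt\varepsilon)$. Uniqueness of $\sigma$ forces $s=s_k$. We may therefore fix a small $\eta>0$ such that every root with real part above $1-3\eta$ is some $\lambda_k$.

Expanding $P_j$ to first order gives
$$
\psi(\lambda_k)=Q(\delta_k)+O(|\delta_k|^3),\qquad Q(\delta)=\sum_jp_j\big(g_j\cdot\xi(\delta)\big)^2.\tag{8}
$$
The form $Q$ is nonzero if the $g_j$ are not all parallel, and positive definite if they span. By Kronecker's theorem the $\delta_k$ are distinct and dense near $0$. Thus $Q\ne0$ implies $\theta=1$, which is the first assertion of Theorem 1.

The functions $e^{s_kt}$ are nearly orthogonal on an interval of length $b_0$. For square-summable vectors $y_k$ in a Hilbert space, expand $e^{\sigma(\delta_k)t}$ in powers of $t$ and apply Parseval's identity to each power. This gives
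$$
\int_0^{b_0}\Big\|\sum_ky_k\big(e^{s_kt}-e^{2\pi\mathrm ikt/b_0}\big)\Big\|^2dt\le C\sum_k|\delta_k|^2\|y_k\|^2.\tag{9}
$$
In particular $\sum_ky_ke^{s_kt}$ converges in mean square on every bounded interval.

**Lemma 1.** *Let $Y_k=-W(\lambda_k)/(\lambda_k\phi'(\lambda_k))$ and $A(t)=\sum_kY_ke^{s_kt}$. Then $B=Y-A$ satisfies*
$$\int_0^\infty e^{2\eta t}\|B(t)\|^2dt<\infty .$$
*The same holds for $e^{-t}\mu(e^t)$ in place of $Y$, with $W$ replaced by $1$.*

*Proof.* In the Laplace transform
$$\tilde B(s)=\frac{W(1+s)}{(1+s)(1-\phi(1+s))}-\sum_k\frac{Y_k}{s-s_k},$$
all poles in $\mathrm{Re}\,s>-3\eta$ cancel. Consider $s$ with $\mathrm{Re}\,s\ge-2\eta$ outside the disjoint discs of radius $\eta/2$ around the $s_k$. The point $1+s$ is then at distance at least $\eta/2$ from every root.

It follows that $|1-\phi(1+s)|\ge c$. Otherwise, translates of $\phi$ along a sequence of such points would converge to a nonconstant function equal to $1$ at the origin, and Hurwitz's theorem would produce roots close to those points. Since $\|Y_k\|\le C/(1+|k|)$, we obtain
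$$\|\tilde B(s)\|\le C\,\frac{\ln(2+|s|)}{1+|s|}.$$
By the maximum principle this bound holds on all of $\mathrm{Re}\,s\ge-\eta$. So $\tilde B$ is in the Hardy space $H^2$ of that half-plane, and the Paley–Wiener theorem gives the claim. The proof for $W=1$ is identical. ∎

If $\theta<1$, we may shrink $\rho$ until all $Y_k$ vanish, and then $\bar\nu(X)=O(X^{2-2\eta})$. So the hypothesis $\theta=1$ is necessary for the behavior in our theorems.

**The mean:** Put $U(t)=e^{-t}\mu(e^t)-1/\alpha$. Suppose that $|\delta_k|\ge c|k|^{-w}$ for all $k\ne0$, as is the case for any $w>\tau$. We show that
$$
U(t)=O(t^{-1/(2w)}).\tag{10}
$$
Estimates of this kind go back to [7,8]; we include the short proof.

The integers with $|\delta_k|\le y$ include $0$ and are at least $cy^{-1/w}$ apart. The sum of $k^{-2}$ over the nonzero ones is therefore at most $Cy^{2/w}$. Taking $y=2^lt^{-1/2}$ for $l=0,1,\dots$ gives
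$$\sum_{k\ne0}k^{-2}e^{-\varepsilon_kt}\le Ct^{-1/w}.$$
In Lemma 1 for the mean, the term $k=0$ equals $1/\alpha$. Hence the average of $U$ over $[t,t+\Delta]$ or $[t-\Delta,t]$, for $\Delta\le1$, is at most
$$C\Delta^{-1}t^{-1/w}+C\Delta^{-1/2}e^{-\eta t}$$
in absolute value. Since $\mu$ is nondecreasing, $U(t)$ is at most the first average plus $C\Delta$, and at least the second minus $C\Delta$. Choosing $\Delta=t^{-1/(2w)}$ proves Eq. (10). It also holds for $w=\infty$, since $U$ is bounded.

Differences of $U$ are smaller by a further factor $t^{-1/2}$. The recursion for $\mu$ reads
$$U(t)=\sum_aq(a)U(t-a)+e^{-t},\qquad t\ge0 .$$
Let $X_N$ be a sum of $N=\lfloor t/(2\max a_{ji})\rfloor$ independent steps, each equal to $0$ with probability $1/2$ and to $a$ with probability $q(a)/2$. Fix $a$ with $q(a)>0$. Iterating the recursion gives
$$U(t')=\mathbb E\,U(t'-X_N)+O(te^{-t/2})\qquad\text{for }t'=t\text{ and }t'=t-a .$$
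With probability $q(a)$, a step is a fair choice between $0$ and $a$. Conditioning on the number of such steps shows that $X_N$ and $X_N+a$ are at total variation distance $O(N^{-1/2})$. With Eq. (10), this gives $U(t-a)-U(t)=O(t^{-1/2-1/(2w)})$. Therefore
$$
h_j(t)=\sum_ir_{ji}U(t-a_{ji})-\sum_aq(a)U(t-a)=O(t^{-1/2-1/(2w)}).\tag{11}
$$

**The variance:** We now finish the proof of Theorem 1.

(a) Put $\Sigma(T)=\sum_k\|Y_k\|^2e^{-2\varepsilon_kT}$. Because $\theta=1$, there are nonzero $Y_k$ with arbitrarily small $\varepsilon_k$. So $\Sigma(T)$ decays more slowly than any exponential. For every fixed $\rho'>0$, the terms with $|\delta_k|>\rho'$ are then negligible, and so is the remainder $B$. Applying Eq. (9) with $y_k=Y_ke^{s_kT}$ yields
$$\frac1{b_0}\int_T^{T+b_0}\|Y(t)\|^2dt\sim\Sigma(T).$$

For the same reason $\Sigma(T+O(1))\sim\Sigma(T)$, and in Eq. (7) and in $Y_k$ we may replace $\phi(2\,\mathrm{Re}\,\lambda_k)$ by $\phi(2)$ and $\phi'(\lambda_k)$ by $-\alpha$. By Jensen's formula, the number of roots with $\mathrm{Re}\,\lambda>1/2$ in a horizontal strip of height $1$ is bounded. The roots other than the $\lambda_k$ thus contribute only $O(X^{2-6\eta})$ to the sum in Eq. (2).

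This proves Eq. (2) for $L=b_0$. The group $\Gamma$ is dense, so it has bases with arbitrarily small $b_0$. The right side of Eq. (2) does not depend on the basis. Tiling a window of length $L$ by such short windows proves (a).

(b) By Eq. (6),
$$\|Y(t)\|^2=\mathbb E\sum_uV_u^2\sum_jp_jh_j(t-S_u)^2 .$$
Pieces with $S_u>t/2$ belong to generations beyond $ct$ and contribute $O(\phi(2)^{ct})$. For the others we use Eq. (11). Hence
$$
\nu(x)\le Cx^2(\ln x)^{-1-1/w}.\tag{12}
$$
Letting $w\downarrow\tau$, or taking $w=\infty$ if $\tau=\infty$, gives the upper bound.

Now let $Q$ be positive definite, and let $0<w<\tau$. For each of the infinitely many $k$ with $|\delta_k|\le k^{-w}$, take $T=|\delta_k|^{-2}$. By Eq. (8), the $k$th term of $\Sigma(T)$ is at least $c/(Tk^2)\ge cT^{-1-1/w}$. Together with (a), this proves (b).

(c) The upper bounds follow from Eq. (12). For the lower bounds, consider the lattice of covolume one
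$$\{(k/N,\ N^{1/d}(k\omega-v)):\ k\in\mathbb Z,\ v\in\mathbb Z^d\}.$$
Since $\tau=1/d$, its shortest nonzero vector has length at least $N^{-o(1)}$. By Minkowski's second theorem, its covering radius is at most $N^{o(1)}$.

Choose $\delta^\circ$ with $Q(\delta^\circ)>0$, and take $N=T^{d/2+\beta}$ with $\beta>0$. There is then an integer $|k|\le N^{1+o(1)}$ with $\delta_k=T^{-1/2}(\delta^\circ+o(1))$. Its term in $\Sigma(T)$ is at least $c/(Tk^2)\ge T^{-d-1-2\beta-o(1)}$, and $\beta$ is arbitrary. If $\inf k^{1/d}|\delta_k|>0$, the covering radius is bounded. We then take $N$ to be a large constant times $T^{d/2}$ and obtain $\Sigma(T)\ge cT^{-d-1}$. ∎

**The full distribution:** The main step is to show that, for most $t$, the norm $\|Y(t)\|$ hardly changes when $t$ is shifted by a fixed element of $\Gamma$. We extend these shifts to complex values and use the following lemma, in which $e_0,\dots,e_d$ are the coordinate vectors.

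**Lemma 2.** *For each $\beta\in(0,1)$ there is $\gamma=\gamma(\beta)\in(0,\beta]$ with the following property. Let $R\ge1/\gamma$, and let $H$ be entire on $\mathbb C^{d+1}$. Suppose that $|H(z)|\le e^{\gamma R}$ for $\max_l|z_l|\le17R$, and that $|H(z^*)|\ge e^{-\gamma R}$ at some point with $\max_l|z^*_l|\le R$. Then all but a fraction $\beta$ of the integer points $y\in[-R,R]^{d+1}$ satisfy*
$$|H(y)|\ge e^{-\beta R}\qquad\text{and}\qquad|H(y+e_l)/H(y)-1|\le\beta\quad(0\le l\le d).$$

*Proof.* Consider first a function of one variable. Let $z_1,\dots,z_N$ be its zeros within $8R$ of $z^*$. Jensen's formula gives $N\le C\gamma R$. Landau's lemma [12], applied on the disc of radius $16R$ about $z^*$, gives
$$
H'(z)/H(z)=G(z)+O(\gamma),\qquad G(z)=\sum_{i=1}^N\frac1{z-z_i},\qquad|z-z^*|\le4R.\tag{13}
$$
Discard the $O(\gamma R)$ integers within distance $2$ of a zero. For the other integers $y\in[-R,R]$, integrating Eq. (13) from $z^*$ gives
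$$\ln|H(y)|\ge-C\gamma R-\sum_i\ln\frac{10R}{|y-z_i|}.$$
The last sum is nonnegative, and its average over $y$ is $O(\gamma R)$. By Markov's inequality, $|H(y)|\ge e^{-\beta R}$ outside a fraction $O(\gamma/\beta)$.

For the ratio we use Kolmogorov's argument for conjugate functions. Let $G_-$ be the part of $G$ that comes from zeros in the closed lower half-plane. In the upper half-plane, $\mathrm{Re}\sqrt{\mathrm iG_-}$ is harmonic and at least $|G_-|^{1/2}/\sqrt2$. It dominates the Poisson integral of its boundary values, and $|G_-(\mathrm iR)|\le N/R$. The remaining zeros are treated symmetrically. Hence
$$\int_{-2R}^{2R}|G(z)|^{1/2}dz\le CR\sqrt\gamma ,$$
so $|G|\le\sqrt\gamma$ on $[-2R,2R]$ outside a set of measure $O(\gamma^{1/4}R)$.

The oscillation of $G$ on $[y,y+1]$ is at most $4\sum_i|y-z_i|^{-2}$, whose average over the retained $y$ is $O(\gamma)$. Thus, outside a fraction $O(\gamma^{1/4})$ of the integers, $|H'/H|\le C\sqrt\gamma$ throughout $[y,y+1]$. This proves the one-variable statement.

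In general, choose $\gamma=\beta_0\le\beta_1\le\dots\le\beta_{d+2}=\beta/(d+2)^2$ so that the one-variable statement holds with $(\gamma,\beta)$ replaced by each pair $(\beta_l,\beta_{l+1})$. Replace the coordinates of $z^*$ by integers, one coordinate at a time. This shows that $|H(y)|\ge e^{-\beta_{d+1}R}$ outside a fraction $(d+1)\beta_{d+1}$ of the integer points. In each coordinate direction, all but that fraction of the lattice lines contain such a point. One more application on each of these lines completes the proof. ∎

Call $t$ *$\beta$-regular* if
$$\|A(t)\|^2\ge e^{-\beta t}\qquad\text{and}\qquad\left|\frac{\|A(t-b_l)\|^2}{\|A(t)\|^2}-1\right|\le\beta\quad(0\le l\le d).$$

**Lemma 3.** *If $\theta=1$, then for each $\beta\in(0,1)$ the $\beta$-regular points have density one.*

*Proof.* Let $\gamma'=\gamma(\beta)$ and $\gamma''=\gamma(\gamma'/2)$. Put $R=\kappa T_0$, where $\kappa>0$ is a small constant and $T_0\to\infty$. For $T\in[T_0,2T_0]$, consider on $I=[T,T+b_0]$ the series
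$$F(t,z)=\sum_kY_ke^{s_kt-z\cdot\zeta_k},\qquad z\in\mathbb C^{d+1}.$$
At integer points, $F(t,y)=A(t-y\cdot b)$. This is a real random variable, since the terms $k$ and $-k$ are conjugate.

We first bound $F$ from above. For $\max_l|z_l|\le34R$,
$$|e^{s_kT-z\cdot\zeta_k}|\le\exp(-c|\delta_k|^2T+C|\delta_k|R)\le e^{C\kappa R}.$$
By Eq. (9), $F(\cdot,z)$ is an entire function of $z$ with values in the space of square-integrable $L^2$-valued functions on $I$. On this polydisc its norm is at most $Ce^{C\kappa R}$. By Cauchy's estimates, its Taylor series defines an entire function $F(t,\cdot)$ for almost every $t$. The sum of the norms of the Taylor terms at radius $17R$ has $L^2(I)$ norm at most $Ce^{C\kappa R}$. For small $\kappa$, Chebyshev's inequality gives
$$
\|F(t,z)\|\le e^{\gamma''R}\qquad\text{for all }z\text{ with }\max_l|z_l|\le17R,\tag{14}
$$
for $t$ outside a subset of $I$ of measure $o(1)$.

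Next we find a complex point at which a single root dominates. Since $\theta=1$, we can fix $k_*$ with $Y_{k_*}\ne0$ and $\delta^*=\delta_{k_*}$ as small as we please. Put
$$v=\frac{\nabla\varepsilon(\delta^*)}{2\pi},\qquad z^*=\mathrm iT\,(-\omega\cdot v,\ v).$$
If $\delta^*$ is small enough in terms of $\kappa$, then $\max_l|z_l^*|\le R$. Since $z^*\cdot b=0$,
$$|e^{s_kT-z^*\cdot\zeta_k}|=e^{T\Phi(\delta_k)},\qquad\Phi(\delta)=\delta\cdot\nabla\varepsilon(\delta^*)-\varepsilon(\delta).$$
The function $\Phi$ is strictly concave, with maximum $\Phi(\delta^*)\ge\Phi(0)=0$.

Divide $F(t,z^*)$ by $e^{T\Phi(\delta^*)}$. The term $k_*$ then has norm bounded below on $I$. The sum of the other terms tends to zero in mean square on $I$, by Eq. (9) and dominated convergence. Hence
$$
\|F(t,z^*)\|\ge c\ge e^{-\gamma''R}\tag{15}
$$
outside a subset of $I$ of measure $o(1)$. Both exceptional measures tend to zero uniformly in $T$.

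Let $t$ satisfy Eqs. (14) and (15). Apply Lemma 2, with tolerance $\gamma'/2$, to the function
$$z\mapsto\mathbb E\big[F(t,z)\overline{F(t,z^*)}\big]\big/\|F(t,z^*)\| .$$
This gives an integer point in $[-R,R]^{d+1}$ at which $\|F\|^2\ge e^{-\gamma'R}$. We can therefore apply Lemma 2 again, with tolerance $\beta$, to $H(z)=\mathbb E[F(t,z)^2]$. At integer points, $H(y)=\|A(t-y\cdot b)\|^2$. For small $\kappa$ we have $t-y\cdot b\ge R$. So $t-y\cdot b$ is $\beta$-regular for all but a fraction $\beta$ of the integer points $y$ in the cube.

Finally, choose $t$ uniformly in $[T_0,2T_0]$ and, independently, $y$ uniformly among these integer points. Then $t-y\cdot b$ fails to be $\beta$-regular with probability at most $\beta+o(1)$. Its law is within $C\kappa$ of that of $t$ in total variation. Taking $C\kappa\le\beta$, the points that are not $\beta$-regular fill at most a fraction $2\beta+o(1)$ of $[T_0,2T_0]$. They also fail to be regular for every smaller $\beta$, so this fraction tends to zero. ∎

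*Proof of Theorem 2.* Sets of density one are preserved by translations and finite intersections, and each $a_{ji}$ is a finite sum of elements $\pm b_l$. By Lemma 1, $\|B(t)\|\le e^{-\eta t}$ outside a set of finite measure. Lemma 3 and a diagonal argument therefore give a set $\mathcal T$ of density one along which, for every $a$ with $q(a)>0$,
$$\|A(t)\|=e^{-o(t)},\qquad\frac{\|A(t-a)\|}{\|A(t)\|}\to1,\qquad\|B(t)\|+\|B(t-a)\|=o(\|A(t)\|).$$
In particular $\nu(x)=x^{2-o(1)}$ on $\mathcal X=\exp\mathcal T$.

Each $\lambda_k$ is a root, so $A(t)=\sum_aq(a)A(t-a)$ almost everywhere. We remove the exceptional null set from $\mathcal T$. Then
$$\sum_aq(a)\|A(t-a)-A(t)\|^2=\sum_aq(a)\|A(t-a)\|^2-\|A(t)\|^2=o(\|A(t)\|^2).$$
Consequently, along $\mathcal T$,
$$
\max_{j,i}\|Y(t-a_{ji})-Y(t)\|=o(\|Y(t)\|).\tag{16}
$$

We conclude with a contraction estimate in the manner of [10]. Put $Z_t=Z[h(t)]$. The series (6) for $Y(t)$ and the series (3) for $Z_t$ have the same first term. Their other terms split into independent centered contributions from the daughters of the initial object. Thus
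$$
\begin{aligned}\|Y(t)-Z_t\|^2&=\sum_{j,i}p_jr_{ji}^2\,\|Y(t-a_{ji})-Z_t\|^2\\&\le\phi(2)\big(\|Y(t)-Z_t\|+o(\|Y(t)\|)\big)^2,\end{aligned}
$$
by Eq. (16). Since $\phi(2)<1$, we get $\|Y(t)-Z_t\|=o(\|Y(t)\|)$. This is Eq. (4), with $f(x)=h(t)/\|Z_t\|$.

It remains to bound the tails. Let $f$ be a unit vector and $r_*=\max r_{ji}<1$. The sizes in each generation sum to $1$, so each generation contributes at most $C$ in absolute value to $Z[f]$. The squared sizes in generation $l$ sum to at most $r_*^l$. By Hoeffding's lemma, applied one generation at a time, the generations from $l$ onward contribute a sub-Gaussian variable with variance parameter $O(r_*^l)$. Taking $l=\lfloor z/2C\rfloor$ gives the upper bound.

For the lower bound, note that $\max_jf_j\ge c$. With probability at least $\exp(-e^{Cl})$, all pieces in the first $l$ generations use the maximizing rule, and these generations then contribute at least $cl$. For large $l$, the rest exceeds $-1$ with conditional probability at least $1/2$. Take $l=\lceil(z+2)/c\rceil$. The same argument applies to $-f$. ∎

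**Typical rules:** Fix $K\ge2$, $m\ge2$ and the $p_j$. Let the fractions range over the product of $K$ open simplices. The $Km$ analytic functions $\ln r_{ji}$ are linearly independent, since any one fraction can tend to zero while the others stay away from zero. For almost every choice their values are therefore rationally independent, and $d+1=Km$. In the basis $\{a_{ji}\}$ the entropy vectors have disjoint supports, so they are not parallel.

Kleinbock and Margulis [13] proved that if $1,\omega_1,\dots,\omega_d$ are linearly independent real-analytic functions on a connected open set, then $\omega$ is almost everywhere not very well approximable. Equivalently, $\tau=1/d$. Theorem 1(c) now gives
$$\bar\nu(X)=X^2(\ln X)^{-Km+o(1)}$$
for almost every choice of the rules, which is the third line of Eq. (1). Two typical binary rules, for example, give the power $4$. It also follows that laws in the third phase are weakly dense among all laws of splitting into $m$ pieces.

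**Random equal splitting:** Let each piece be cut into $J$ equal parts. Suppose that $J$ takes finitely many values, not all powers of a single integer. The entropy vectors are the $[\ln J]$, and they span $\mathbb R^{d+1}$. So the exponent in Theorem 1(b) is exact. Baker's theorem [14] bounds a nonzero integer combination of logarithms of fixed rationals below by a negative power of its largest coefficient. Hence $\tau<\infty$, and the exponent $1+1/\tau$ lies in $(1,d+1]$.

For halves or thirds chosen by a fair coin, $\tau+1$ is the irrationality exponent of $\ln3/\ln2$, and $\phi(2)=5/12$. Along $\mathcal X$ the standardized count approaches, up to a deterministic sign, the centered square-integrable solution of
$$Z\overset{d}{=}\sqrt{\tfrac7{12}}\,(-1)^J+\frac1J\sum_{i=1}^JZ_i .$$
Here $J$ is uniform on $\{2,3\}$, and the $Z_i$ are independent copies of $Z$, independent of $J$.

**Cuboid splitting on a grid:** In the cuboid model of [1], a $D$-dimensional box is cut into $2^D$ boxes at a uniform point. The Gaussian phase then extends up to $D=8$. Suppose instead that the relative coordinates of the cutting point are uniform on $\{1/N,\dots,(N-1)/N\}$, with $N\ge4$.

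The rule with all coordinates equal to $u$ has the nonzero entropy vector
$$D\big(u[-\ln u]+(1-u)[-\ln(1-u)]\big).$$
One of $N-1$ and $N-2$ is odd and at least $3$. Take a prime factor of that number. It divides neither the other number nor $2N$. The exponent of this prime defines a linear functional that vanishes on exactly one of the entropy vectors for $u=1/N$ and $u=2/N$. These vectors are therefore not parallel. So every such grid, however fine, puts the model in the third phase in every dimension $D\ge1$.

In conclusion, finitely many incommensurable splitting rules generically produce a phase beyond the two found in [1]. Its variance is within a logarithmic power of $x^2$ for typical rules, yet its limiting tails are far thinner than Gaussian. Our sharp lower bounds on the variance concern local averages or subsequences, and we do not know whether the exceptional set in Theorem 2 can be removed. It would also be interesting to find the scale at which a finely discretized model leaves the phase of its continuous counterpart.
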